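\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\arccosh}{\mathop{\mathrm{arccosh}}}

\begin{document}

\begin{center}
{\Large\bf\boldmath Antisymmetric Wilson loops in $\mathcal N=2^*$ theory\\[2mm] at arbitrary coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In massive $\mathcal N=2$ theories, a Wilson loop in the rank-$k$ antisymmetric representation is a non-analytic function of $f=k/N$. For planar $\mathcal N=2^*$ theory these transitions have so far been described at strong coupling. We treat all couplings. The logarithm of the loop obeys an exact Monge--Amp\`ere equation in the rank and the inverse coupling, and the fundamental loop alone determines all the antisymmetric ones. The transitions in $f$ are of second order at generic coupling. At the $n$-th critical coupling, $n\geq2$, they collide in pairs and produce a new singularity $|f-f_c|^{1+1/\kappa}$, where $\cos\pi\kappa=1/(n+1)$ and $\kappa$ is irrational. We find the scaling function around every collision point in closed form. We also obtain the exact exponents of the fundamental loop and of the free energy at every critical coupling.
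\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric localization turns the partition function and the circular Wilson loops of an $\mathcal N=2$ gauge theory on $S^4$ into matrix integrals \cite{Pestun}. When the theory is massive and the sphere is large, the planar limit of these integrals can be non-analytic in the 't~Hooft coupling $\lambda$ \cite{RZa,RZb}. The richest example is $\mathcal N=2^*$ super-Yang--Mills (SYM) theory, which has an adjoint hypermultiplet of mass $M$. Its eigenvalues fill an interval $[-\mu,\mu]$, and a new phase begins at each coupling $\lambda_c^{(n)}$ for which $2\mu=nM$.

A Wilson loop in the rank-$k$ antisymmetric representation detects this structure at fixed coupling. It is computed by filling a Fermi sea of eigenvalues \cite{Yamaguchi,HaKu}, and becomes singular in $f=k/N$ when the Fermi level crosses a singularity of the density \cite{CZ}. Russo and Zarembo \cite{RZ17} identified two kinds of singularity, delta functions and one-sided cusps. They showed that both give second-order transitions in $f$, and concluded that no other kind occurs in four dimensions. For $\mathcal N=2^*$ theory, both \cite{CZ} and \cite{RZ17} assume $\lambda\gg1$.

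Less is known at finite coupling. The phase $2\mu<M$ is solved by elliptic functions \cite{RZa,HoKu}, and the vicinity of the first transition was analyzed in \cite{RZb}. For the higher phases, Zarembo \cite{Z14} found the relative strengths of the cusps and, from a power-law ansatz, the endpoint exponent of the density when $\lambda$ is exactly critical. Russo, Wid\'en and Zarembo \cite{RWZ} studied the critical behavior, including critical indices, by means of the strong-coupling expansion.

Here we derive two results that involve no expansion in the coupling. Write $\ln W_{\mathcal A_k}=NLF(f,t)$, where $L$ is the length of the loop and $t=8\pi^2/\lambda$. The first result is that, in every phase,
\begin{equation}\label{MA}
 F_{ff}F_{tt}-F_{ft}^2=-\left(\frac{d\mu}{dt}\right)^2,\qquad \mu(t)=F_f(0,t).
\end{equation}
The second is a complete list of the singularities of $F$ as a function of $f$. For $\lambda_c^{(n)}<\lambda<\lambda_c^{(n+1)}$ there are exactly $2n$ transitions, all of the type found in \cite{RZ17}. At $\lambda=\lambda_c^{(n)}$ there are $n-1$ transitions of a different type,
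\begin{equation}\label{kappa}
 F_{\rm sing}\propto|f-f_c|^{1+1/\kappa},\qquad \kappa=\frac1\pi\arccos\frac1{n+1}\,,
\end{equation}
at which the first three derivatives of $F$ are continuous. The crossover between the two types is given by the elementary formula (\ref{eos}).

Two of our tools are borrowed. Differentiating a convolution equation with respect to the length of its interval is Krein's method \cite{Krein}, which yields similar differential equations for Bethe ansatz densities \cite{Rist}. Our local analysis adapts the solution of the $O(n)$ matrix model \cite{Kostov,EK}.

\section{Wilson loops and the eigenvalue density}

We work in the limit used in \cite{RZ17}: $N\to\infty$ with instantons dropped, followed by $R\to\infty$, where $R$ is the radius of the sphere. We set $M=1$, denote $t$-derivatives by dots, and define
\begin{equation}
 D\phi(x)=2\phi(x)-\phi(x+1)-\phi(x-1),\qquad K(x)=-D\ln|x|=\ln\left|1-\frac1{x^2}\right|.
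\end{equation}
The unit-normalized eigenvalue density minimizes the action \cite{RZa}
\begin{equation}\label{action}
 S=t\int dx\,\rho(x)x^2+\frac12\int dx\,dy\,\rho(x)\rho(y)\,Q(x-y),\qquad Q=D\left(x^2\ln|x|\right).
\end{equation}
Up to a $t$-independent term, the free energy is $N^2R^2S_0(t)$, where $S_0$ is the minimum of $S$. Since $Q''=-2K$, the saddle-point equation implies
\begin{equation}\label{saddle}
 K*\rho\,(x)=t,\qquad x\in I=[-\mu,\mu].
\end{equation}

The Wilson loop is a Legendre transform \cite{CZ,RZ17}:
\begin{equation}\label{legendre}
 F=f\nu+\Omega(\nu),\qquad \Omega(\nu)=\int_\nu^\mu dx\,\rho(x)(x-\nu),\qquad f=\int_\nu^\mu dx\,\rho(x).
\end{equation}
Hence $F_f=\nu$ and $F_{ff}=-1/\rho(\nu)$. The fundamental loop grows as $e^{L\mu}$. Everything below is derived from (\ref{action}) and (\ref{legendre}).

\subsection{Solution at arbitrary coupling}\label{sec:exist}

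Let $n=[2\mu]$ and $\Delta=2\mu-n$. By phase $n$ we mean the range $n<2\mu<n+1$. Following \cite{Z14,RWZ}, write $D\rho=r-h$, with $r$ supported on $I$ and $h$ outside it.

For almost every $x\in I$, the lattice $x+\mathbb Z$ has $m=n$ or $m=n+1$ points in $I$. On these points $D$ is a Cartan matrix, with the positive inverse
\begin{equation}\label{cartan}
 G^{(m)}_{jl}=\frac{\min(j,l)\,\bigl(m+1-\max(j,l)\bigr)}{m+1}\,.
\end{equation}
Thus $r$ determines both $\rho$ and $h$. Let $y_\pm(x)$ be the first points of $x+\mathbb Z$ to the right and to the left of $I$. A unit weight of $r$ at $x$ contributes to $h$ the weights $p_\pm=|x-y_\mp|/(y_+-y_-)$ at $y_\pm$.

The function $K*\rho$ is the logarithmic potential of the neutral charge $r-h$. By appendix~\ref{app:int}, it is constant on $I$ if and only if
\begin{equation}\label{sweep}
 r(x)=\int dy\,h(y)\,b_y(x),\qquad b_y(x)=\frac{\sqrt{y^2-\mu^2}}{\pi|y-x|\sqrt{\mu^2-x^2}}\,,
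\end{equation}
and the constant is then
\begin{equation}\label{tofmu}
 t=\int dy\,h(y)\arccosh\frac{|y|}{\mu}\,.
\end{equation}
We arrive at a fixed-point problem, equivalent to the integral equations of \cite{Z14,RWZ}:
\begin{equation}\label{fixed}
 r=Pr,\qquad P(x,x')=\sum_\pm p_\pm(x')\,b_{y_\pm(x')}(x).
\end{equation}

The kernel $P$ is positive and integrates to one over $x$, so it defines a Markov chain. The distance $y_+-y_-$ equals $n+1$ or $n+2$. Therefore $p_\pm\geq1/(n+2)$, and at least one of $y_\pm$ is at a distance $(1-\Delta)/2$ or more from $I$. Using $|y-x|\leq|y|+\mu$ we find
\begin{equation}\label{doeblin}
 P(x,x')\geq\frac{\epsilon}{\pi\sqrt{\mu^2-x^2}}\,,\qquad \epsilon=\frac1{n+2}\sqrt{\frac{1-\Delta}{1-\Delta+4\mu}}>0.
\end{equation}
This is Doeblin's condition. On functions with zero integral the lower bound can be subtracted from the kernel, so $P$ contracts their $L^1$ norm by the factor $1-\epsilon$. For every $\mu$, critical or not, (\ref{fixed}) thus has a unique integrable solution up to normalization, and iteration converges to it geometrically.

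The solution is even, and three further properties will be needed.
\begin{itemize}
\item[(a)] If $\psi$ is integrable and supported on $I$, has zero integral, and $K*\psi$ is constant on $I$, then $\psi=0$.
\item[(b)] $\rho\geq r/2\geq{\rm const}/\sqrt{\mu^2-x^2}$ with a positive constant.
\item[(c)] $r$ is analytic inside $I$, by (\ref{sweep}). Hence $\rho$ is analytic away from the resonance points $\pm(\mu-j)$, $j=0,\dots,n$.
\end{itemize}

This solution is the global minimum of (\ref{action}). The Fourier transform of $Q$ is $4\pi(1-\cos\omega)/|\omega|^3\geq0$, so $S$ is convex on normalized densities. The effective potential $tx^2+Q*\rho$ is even, and its second derivative is $2(t-K*\rho)$. This vanishes on $I$ and is positive outside by (\ref{outside}). The effective potential is therefore minimal on $I$.

\subsection{Density near the resonances}\label{sec:local}

In this subsection $n\geq1$ labels a critical point, and we set
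\begin{equation}
 \mu=\frac n2+\delta,\qquad|\delta|<\frac12,\qquad x_j=j-\frac n2,\qquad q=\frac1{n+1}=\cos\pi\kappa .
\end{equation}
Positive $\delta$ gives phase $n$ and negative $\delta$ gives phase $n-1$, so all couplings are covered. Note that $1/3\leq\kappa<1/2$.

Let $w(z)=\int dy\,\rho(y)/(z-y)$, and consider $w_j(z)=w(x_j+z)$ in the disc $|z|<1-|\delta|$. For real $z$ in this disc, the point $x_j+z$ is inside $I$ when $1\leq j\leq n-1$ and outside when $j=n+1$. For $j=n$ it is inside exactly when $z<\delta$.

The derivative of (\ref{saddle}) says that $\re Dw=0$ on $I$. Hence $\re w_j$ is linear in $j$ for $0\leq j\leq n$. Parity gives $w_0(z)=-w_n(-z)$, and the equation at $j=n$ becomes
\begin{equation}
 \re\left[w_n(z)+q\,w_n(-z)\right]=(1-q)\,w_{n+1}(z),\qquad z<\delta .
\end{equation}
The right-hand side is analytic in the disc and is removed by defining
\begin{equation}
 V(z)=w_n(z)-\frac{w_{n+1}(z)-q\,w_{n+1}(-z)}{1+q}\,.
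\end{equation}
What remains is the homogeneous equation of an $O(n)$-type matrix model:
\begin{equation}\label{On}
 \re\left[V(z)+qV(-z)\right]=0\quad(z<\delta),\qquad \im V(z)=0\quad(z>\delta).
\end{equation}

Two solutions, with $\gamma=\kappa$ and $\gamma=2-\kappa$, are
\begin{equation}\label{basis}
 V_\gamma(z)=\frac{(z+s)^\gamma+\eta\,|\delta|^{2\gamma}(z+s)^{-\gamma}}{s}\,,\qquad s=\sqrt{z^2-\delta^2},\qquad\eta=\mathop{\rm sign}\delta,
\end{equation}
where $s\simeq z$ at large $z$. To check this, put $z=|\delta|\cosh u$. Then $V_\gamma$ is $2|\delta|^{\gamma-1}/\sinh u$ times $\cosh\gamma u$ for $\delta>0$, or times $\sinh\gamma u$ for $\delta<0$. For $z<-|\delta|$ we have $u=\tau\pm i\pi$, and (\ref{On}) follows from $\cos\pi\gamma=q$. For $|z|<|\delta|$ the function is imaginary if $\delta>0$ and real if $\delta<0$, as required.

The corresponding densities are $-\frac1\pi\im V_\gamma(z+i0)=-\Phi_\gamma'(z)$, where
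\begin{equation}\label{Phi}
 \Phi_\gamma(z)=\frac{2|\delta|^\gamma}{\pi\gamma}\,\varphi^\eta_\gamma\!\left(\frac z{|\delta|}\right),\qquad
 \Phi_\gamma(z)\Big|_{\delta=0}=\frac{\sin\pi\gamma}{\pi\gamma}\,(-2z)_+^\gamma .
\end{equation}
Here $x_+^a$ means $x^a$ for $x>0$ and zero otherwise. With $0\leq\theta\leq\pi$ and $\tau\geq0$,
\begin{equation}\label{phi}
\begin{aligned}
 \varphi^+_\gamma(y)&=\begin{cases}0,&y>1,\\ \sin\gamma\theta,&y=\cos\theta,\\ \sin\pi\gamma\,\cosh\gamma\tau,&y=-\cosh\tau,\end{cases}\\[2mm]
 \varphi^-_\gamma(y)&=\begin{cases}0,&y>-1,\\ \sin\pi\gamma\,\sinh\gamma\tau,&y=-\cosh\tau.\end{cases}
\end{aligned}
\end{equation}

We show in appendix~\ref{app:local} that $V=AV_\kappa+BV_{2-\kappa}$, where $A(z)$ and $B(z)$ are even and analytic in the disc. They depend smoothly on $\delta\neq0$ and are continuous at $\delta=0$. The density is therefore given exactly by
\begin{align}
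 \rho(x_n+z)&=-A(z)\,\Phi_\kappa'(z)-B(z)\,\Phi_{2-\kappa}'(z),\label{edge}\\
 \rho(x_j+z)&=\frac jn\,\rho(x_n+z)+\frac{n-j}n\,\rho(x_n-z)+\sum_{l=1}^{n-1}G^{(n-1)}_{jl}\,r(x_l+z).\label{bulk}
\end{align}
The second line solves $D\rho=r$ for $1\leq j\leq n-1$, and its last term is analytic.

The constant $A_c=A(0)|_{\delta=0}$ is strictly positive. If it vanished, (\ref{edge}) would make the critical density tend to zero at the endpoint, contradicting (b). Thus $\rho\sim(\mu-x)^{\kappa-1}$ at criticality, which proves the endpoint exponent found in \cite{Z14}.

Now let $\delta\neq0$. At the endpoint, $\varphi_\gamma^\pm$ is a square root times an analytic function. For $\varphi^+_\gamma$ near $y=-1$ put $\theta=\pi-\theta'$, so that $\sin\gamma\theta=\sin\pi\gamma\cos\gamma\theta'-q\sin\gamma\theta'$. The first term continues analytically to $y<-1$, and the second is again a square root times an analytic function. It follows that in phase $n$, near $x=\mu-j$,
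\begin{equation}\label{cusp}
 \rho(x)=c_j(x,\mu)\,(\mu-j-x)_+^{-1/2}+\text{smooth},\qquad C_j\equiv c_j(\mu-j,\mu)=\frac{n+1-j}{n+1}\,C,
\end{equation}
where $c_j$ and the remainder are smooth in both $x$ and $\mu$. By (b), $C>0$. The same form holds in phase $0$. The ratios $C_j/C$ agree with \cite{Z14}.

\section{Evolution in the coupling}

\subsection{Motion of the endpoint}

Take two solutions with $\mu_1<\mu_2$. Evaluating $\int\rho_1\,K*\rho_2$ in two ways gives
\begin{equation}\label{twoways}
 t_1-t_2=2\int_{\mu_1}^{\mu_2}dx\,\rho_2(x)\left[t_1-K*\rho_1(x)\right]>0 .
\end{equation}
Thus $t(\mu)$ decreases. It is continuous (appendix~\ref{app:mu}), diverges as $\mu\to0$ by (\ref{saddle}), and tends to zero as $\mu\to\infty$ by (\ref{tofmu}). Each coupling corresponds to exactly one $\mu$.

In phase $n$, the singular part of $D\rho$ at $x=\mu$ is $c\,(\mu-x)_+^{-1/2}$ with $c=2C_0-C_1=C(n+2)/(n+1)$. Just outside $I$ we then have $\re Dw\simeq\pi c/\sqrt{x-\mu}$, and so $t-K*\rho\simeq2\pi c\sqrt{x-\mu}$. Taking $\mu_2\to\mu_1$ in (\ref{twoways}) yields
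\begin{equation}\label{hadamard}
 \frac{dt}{d\mu}=-2\pi^2\,\frac{n+2}{n+1}\,C^2 .
\end{equation}

Near the $n$-th critical point, (\ref{edge}) gives
\begin{equation}
 C\simeq\frac{\sqrt2}{\pi}\,A_c\,|\delta|^{\kappa-1/2}\times\begin{cases}1,&\delta>0,\\ \sin\pi\kappa,&\delta<0.\end{cases}
\end{equation}
The rational factor in (\ref{hadamard}) is $1+q$ in phase $n$ and $1/(1-q)$ in phase $n-1$. Because $\sin^2\pi\kappa=1-q^2$, the two sides give the same answer, $dt/d\mu\simeq-4(1+q)A_c^2|\delta|^{2\kappa-1}$. Integrating,
\begin{equation}\label{tdelta}
 t_c-t\simeq\frac{2(1+q)A_c^2}{\kappa}\;\eta\,|\delta|^{2\kappa}.
\end{equation}
The fundamental loop thus behaves as $|\mu-n/2|\propto|\lambda-\lambda_c^{(n)}|^{1/(2\kappa)}$, with equal amplitudes on the two sides. In particular $\dot\mu$ is continuous for all $t$, and vanishes precisely at the critical couplings.

\subsection{Wave equation}

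We now show that
\begin{equation}\label{wave}
 \partial_t^2\rho=\dot\mu^2\,\partial_x^2\rho
\end{equation}
as distributions, for all real $x$ and all $t>0$.

Fix $t$ inside a phase and let $\psi=\partial_t^2\rho-\dot\mu^2\partial_x^2\rho$. This distribution is supported on $I$ and has zero integral. Applying the same operator to (\ref{saddle}) gives $K*\psi=0$ inside $I$. By (a), it suffices to show that $\psi$ is an integrable function.

Only the singular terms in (\ref{cusp}) and their mirror images need attention. Put $\xi=\mu-j-x$ and $g=\xi_+^{-1/2}$. The terms with $g''$ cancel, leaving
\begin{equation}
 \left(\partial_t^2-\dot\mu^2\partial_x^2\right)(c_jg)=\left(\ddot\mu\,c_j+2\dot\mu\,\partial_tc_j+2\dot\mu^2\partial_xc_j\right)g'+(\text{smooth})\,g .
\end{equation}
At $\xi=0$ the coefficient of $g'$ equals
\begin{equation}
 \ddot\mu\,C_j+2\dot\mu\,\dot C_j=\frac1{C_j}\,\frac d{dt}\left(\dot\mu\,C_j^2\right),
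\end{equation}
which vanishes by (\ref{hadamard}). Since $\xi g'=-g/2$ is integrable, so is $\psi$. This proves (\ref{wave}) inside each phase.

At a critical coupling, $\partial_t\rho$ could still jump. We show in appendix~\ref{app:match} that it does not, as a consequence of the equality of amplitudes in (\ref{tdelta}).

Integrating (\ref{wave}) twice in $x$ gives $\Omega_{tt}=\dot\mu^2\Omega_{\nu\nu}$. Away from the resonances, the Legendre transform (\ref{legendre}) implies
\begin{equation}
 F_{ff}=-\frac1{\Omega_{\nu\nu}}\,,\qquad F_{ft}=-\frac{\Omega_{\nu t}}{\Omega_{\nu\nu}}\,,\qquad F_{tt}=\Omega_{tt}-\frac{\Omega_{\nu t}^2}{\Omega_{\nu\nu}}\,.
\end{equation}
Hence $F_{ff}F_{tt}-F_{ft}^2=-\Omega_{tt}/\Omega_{\nu\nu}=-\dot\mu^2$, which is (\ref{MA}). The transition lines $\nu=\pm(\mu(t)-j)$ are characteristics of this equation.

By (\ref{wave}), the even moments of $\rho$ are convex functions of $t$. They vanish as $t\to\infty$, and therefore so do their first derivatives. It follows that
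\begin{equation}\label{moments}
 \langle x^{2l}\rangle_t=2l(2l-1)\int_t^\infty dt'\,(t'-t)\,\dot\mu^2(t')\,\langle x^{2l-2}\rangle_{t'}\,,\qquad l\geq1 .
\end{equation}
A compactly supported density is fixed by its moments. The fundamental loop at couplings up to $\lambda$ thus determines every antisymmetric loop at $\lambda$.

It also determines the free energy. Since $\dot S_0=\langle x^2\rangle$,
\begin{equation}\label{third}
 \frac{d^3S_0}{dt^3}=2\dot\mu^2 .
\end{equation}
Near a critical point the right-hand side is proportional to $|t-t_c|^{1/\kappa-2}$. The third derivative of the free energy is therefore continuous at every transition. The fourth has a finite jump for $n=1$ and is unbounded for $n\geq2$.

\subsection{Comparison with known solutions}

\paragraph{Pure $\mathcal N=2$ SYM.} As $t\to\infty$ one has $\mu=2e^{-t/2}$ \cite{RZa} and $F=(\mu/\pi)\sin\pi f$ \cite{RZ17}. Then $F_{ff}F_{tt}=-\frac14\mu^2\sin^2\pi f$ and $F_{ft}^2=\frac14\mu^2\cos^2\pi f$, so (\ref{MA}) holds.

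\paragraph{Weak-coupling phase.} The exact solution of \cite{RZa} gives
\begin{equation}
 \langle x^2\rangle=\frac{E_2-1}{12}\,,\qquad\langle x^4\rangle=\frac{10E_2^2-30E_2-E_4+21}{720}\,,
\end{equation}
where the Eisenstein series have argument $-e^{-t}$. Eliminating $\dot\mu$ from (\ref{moments}), we predict $\partial_t^2\langle x^4\rangle=6\langle x^2\rangle\,\partial_t^2\langle x^2\rangle$. With a prime denoting $-\partial_t$, and $E_4=E_2^2-12E_2'$, this becomes
\begin{equation}
 2E_2'''=2E_2E_2''-3(E_2')^2 .
\end{equation}
This is the Chazy equation, which $E_2$ does satisfy. In addition, (\ref{third}) gives
\begin{equation}
 \dot\mu^2=\frac{E_2''}{24}=e^{-t}-12e^{-2t}+36e^{-3t}-112e^{-4t}+150e^{-5t}-432e^{-6t}+\dots
\end{equation}
The first zero, $e^{-t}\approx0.1077$, reproduces the known value $\lambda_c^{(1)}\approx35.4$.

\paragraph{Strong coupling.} At leading order $\mu^2=2/t$ and $F=(2\mu/3\pi)\sin^3\vartheta$, with $\pi f=\vartheta-\frac12\sin2\vartheta$ \cite{CZ,RZ17}. Then $F_{ff}F_{tt}=-\dot\mu^2\sin^2\vartheta$ and $F_{ft}=\dot\mu\cos\vartheta$, so (\ref{MA}) holds again. Equation (\ref{hadamard}) gives $C^2=2/(\pi^2\mu^3)$, which is the edge coefficient found in \cite{CGZ}.

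\section{Phase transitions in the rank}

\subsection{Generic coupling}

In phase $n$, properties (b) and (c) show that $F$ is analytic in $0<f<1$ except where $\nu=\pm(\mu-j)$, $j=1,\dots,n$. By (\ref{cusp}), at each of these $2n$ points the density diverges on one side and has a finite positive limit on the other. Every one of them is therefore a second-order transition, at which $F_{ff}$ jumps between zero and a negative value. The picture found in \cite{RZ17} at strong coupling holds at every non-critical coupling.

On the side where the density diverges, $|f-f_c|\simeq2C_j|\nu-\nu_c|^{1/2}$, so $F_{ff}\simeq-|f-f_c|/(2C_j^2)$. By (\ref{hadamard}), the slope is fixed by the fundamental loop:
\begin{equation}
 F_{ff}\simeq-\pi^2\,\frac{(n+1)(n+2)}{(n+1-j)^2}\,|\dot\mu|\,|f-f_c| .
\end{equation}

\subsection{Critical coupling}

As $\delta\to0$, the cusps at $x_j\pm\delta$ collide. Let $f_j$ be the value of $f$ at $\nu=x_j$ and $t=t_c$. For $j=1,\dots,n-1$ it lies strictly between $0$ and $1$. Integrating (\ref{edge}) and (\ref{bulk}) at $\delta=0$, with $\nu=x_j+z$, gives
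\begin{equation}
 |f-f_j|=\frac{j_\pm}n\,\frac{A_c\sin\pi\kappa}{\pi\kappa}\,|2z|^\kappa+O(z),
\end{equation}
where $j_+=j$ applies for $f>f_j$ and $j_-=n-j$ for $f<f_j$. Inverting and using $F_f=\nu$, we obtain
\begin{equation}\label{Fcrit}
 F(f)\simeq F(f_j)+x_j(f-f_j)-\frac{\kappa}{2(1+\kappa)}\left(\frac{\pi\kappa\,n}{j_\pm A_c\sin\pi\kappa}\right)^{1/\kappa}|f-f_j|^{1+1/\kappa}.
\end{equation}
This is (\ref{kappa}). The ratio of the amplitudes above and below $f_j$ is the pure number $\left((n-j)/j\right)^{1/\kappa}$.

The expansion may be differentiated, because (\ref{edge}) and (\ref{bulk}) are convergent series in powers of $|z|$. For $n\geq2$ we have $3<1+1/\kappa<4$. Thus $F_{ff}$ and $F_{fff}$ vanish continuously at $f_j$, and the fourth derivative diverges. No second-order transition is left at a critical coupling.

By Niven's theorem \cite{Niven}, the only rational values of $\cos\pi\kappa$ at rational $\kappa$ are $0,\pm\frac12,\pm1$. The exponent is therefore irrational for all $n\geq2$. The first few values are
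\begin{center}
\begin{tabular}{c|cccc}
$n$&$1$&$2$&$3$&$\infty$\\ \hline
$\kappa$&$1/3$&$0.392$&$0.420$&$1/2$\\
$1/(2\kappa)$&$3/2$&$1.276$&$1.192$&$1$\\
$1+1/\kappa$&$4$&$3.552$&$3.383$&$3$
\end{tabular}
\end{center}
The middle row is the exponent of the fundamental loop. By (\ref{third}), the last row governs the free energy as a function of the coupling, as well as the antisymmetric loop as a function of the rank. For $n=1$ there is no interior transition, but (\ref{Fcrit}) with $j=n$ still describes the limit $f\to0$.

\subsection{Crossover}

Now let both $z=\nu-x_j$ and $\delta$ be small, with $1\leq j\leq n$ and $f_n=0$. Choose a smooth step $\chi(x)$ that rises from $0$ to $1$ between $x_j+\frac14$ and $x_j+\frac12$, and write
\begin{equation}
 f=\langle\chi\rangle+\int_\nu^\infty dx\,(1-\chi)\,\rho .
\end{equation}
By (\ref{wave}), the first term differs from its critical value by $O(t-t_c)=O(|\delta|^{2\kappa})$. The same is true of the analytic functions $A$, $B$ and $r$ in (\ref{edge}) and (\ref{bulk}), see appendix~\ref{app:match}. In the second term we integrate by parts and use $\Phi_\kappa-\Phi_\kappa|_{\delta=0}=O(|\delta|^{2\kappa}|z|^{-\kappa})$, which follows from (\ref{Phi}). The contribution of $\Phi_{2-\kappa}$ is smaller. The result is
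\begin{equation}
 f-f_j=A_c\left[\frac jn\,\Phi_\kappa(z)-\frac{n-j}n\,\Phi_\kappa(-z)\right]+O\!\left(|z|+|\delta|^{2\kappa}\right).
\end{equation}

The amplitude $A_c$ can now be eliminated with (\ref{tdelta}). At fixed $y=(F_f-x_j)/|\mu-n/2|$,
\begin{equation}\label{eos}
 f-f_j\simeq\frac1\pi\sqrt{\frac{2(n+1)\,|t-t_c|}{(n+2)\,\kappa}}\left[\frac jn\,\varphi_\kappa^\pm(y)-\frac{n-j}n\,\varphi_\kappa^\pm(-y)\right],
\end{equation}
where $\pm$ is the sign of $\lambda-\lambda_c^{(n)}$ and $\varphi_\kappa^\pm$ is given in (\ref{phi}). This relation between $f$, $F_f$ and $\mu$ contains no free parameter. At large $|y|$ it reduces to (\ref{Fcrit}), and at $y=\pm1$ it has the two second-order transitions.

Below the critical coupling the bracket vanishes for $|y|\leq1$. The two transitions are then separated only by the analytic term in (\ref{bulk}), and their distance in $f$ is proportional to $|t-t_c|^{1/(2\kappa)}$. Above the critical coupling they move apart as
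\begin{equation}\label{split}
 f\big|_{y=-1}-f\big|_{y=1}\simeq\frac1\pi\sqrt{\frac{2n\,(t_c-t)}{(n+1)\,\kappa}}\,,
\end{equation}
independently of $j$. For $j=n$ this formula locates the new transition that emerges from $f=0$. In particular, the very first transition in the rank appears at $f\simeq\sqrt{3(t_c-t)}/\pi$.

\section{Conclusions}

The phase diagram of the antisymmetric Wilson loop in planar $\mathcal N=2^*$ theory consists of lines of second-order transitions in the $(f,t)$ plane. These lines are characteristics of the Monge--Amp\`ere equation (\ref{MA}). They meet in pairs at the critical couplings, and each critical coupling has its own exponent. The list of singularities given in \cite{RZ17} must therefore be enlarged by the infinite family (\ref{kappa}).

We have not found a closed form for $\mu(t)$ beyond the weak-coupling phase. The non-universal numbers $t_c$, $f_j$ and $A_c$ are given only through the convergent iteration (\ref{fixed}). The exponents, amplitude ratios and scaling functions do not depend on them.

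It would be interesting to find how a finite radius rounds off the collision points. Since (\ref{MA}) holds at every coupling, it also constrains all $\alpha'$ corrections to the action of the dual D5-brane in terms of those for the fundamental string. A holographic explanation of this relation is an open problem.

\appendix

\section{Properties of the local solution}\label{app:local}

\subsection{Completeness}

For two solutions of (\ref{On}) define $\{U,V\}=U(z)V(-z)-U(-z)V(z)$. In the upper half-plane, $z\to-z$ acts as $u\to u-i\pi$. The product formulas for hyperbolic functions then give, for either sign of $\delta$ and for $\delta=0$,
\begin{equation}
 \{V_\kappa,V_{2-\kappa}\}=\mp8i\sin\pi\kappa\;\frac zs\,,\qquad\pm\im z>0 .
\end{equation}
By Cramer's rule, $V=AV_\kappa+BV_{2-\kappa}$ with the even coefficients
\begin{equation}\label{AB}
 A=\frac{\{V,V_{2-\kappa}\}}{\{V_\kappa,V_{2-\kappa}\}}\,,\qquad B=\frac{\{V_\kappa,V\}}{\{V_\kappa,V_{2-\kappa}\}}\,.
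\end{equation}

The points $\pm\delta$ divide the real diameter of the disc into intervals, on which the boundary values of $V$ are continuous by (c). On each interval, (\ref{On}) relates the two boundary values of the vector $(V(z),V(-z))$ by a constant matrix, the same for all solutions. Its determinant cancels in (\ref{AB}). Thus $A$ and $B$ have no cuts, and can be singular only at $\pm\delta$ and $0$.

Near $\pm\delta\neq0$ the products $sV_\gamma$ are bounded, so $A$ and $B$ are bounded by a multiple of $|V(z)|+|V(-z)|$. Up to an analytic term, $V$ is the Cauchy transform of an integrable function. It is therefore locally integrable in the plane, which allows at most a simple pole in $A$ and $B$. It is also $o(1/|\im z|)$ on vertical lines, so the residue vanishes.

At the origin the same argument applies to $zA$ and $zB$, also when $\delta=0$. An even function cannot have a simple pole at zero. Hence $A$ and $B$ are analytic in the whole disc.

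\subsection{Dependence on the endpoint}\label{app:mu}

Estimates on $w$ off the real axis can be transferred to $A$ and $B$ as follows. Suppose $\phi$ is analytic for $|z|\leq a$ and obeys $|\phi|\leq c\,|\im z|^{-l}$ on $|z|=a$. On that circle $|z^2-a^2|=2a|\im z|$, so the maximum principle gives
\begin{equation}\label{maxp}
 |\phi(z)|\leq\frac{c\,(2a)^l}{|z^2-a^2|^{l}}\,,\qquad|z|<a .
\end{equation}
We use this with $|\delta|<a<1-|\delta|$ for the functions (\ref{AB}). It also applies to $r$, whose analytic continuation from the interior of $I$ is $\pm\frac i\pi Dw$ in the upper and lower half-planes.

\paragraph{Continuity.} For a continuous function $\phi$, let $\phi_\mu(y)$ equal $\phi(y)$ on $I$ and $\int b_y\phi$ outside. It is jointly continuous in $y$ and $\mu$. Equation (\ref{sweep}) states that $\int\phi_\mu D\rho=0$ for all $\phi$, so it survives weak limits of $\rho$ as $\mu\to\mu_0$. Any limiting measure has a density, by (\ref{sweep}) and (\ref{cartan}), and by uniqueness it is the solution at $\mu_0$.

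Thus $\rho$ is weakly continuous in $\mu$, and $t$ is continuous by (\ref{tofmu}). The resolvent is continuous off the real axis and obeys $|w|\leq1/|\im z|$. By (\ref{maxp}) and Vitali's theorem, $A$ and $B$ are continuous in $\delta$, including at $\delta=0$.

\paragraph{Smoothness inside a phase.} The points $\pm\mu+\mathbb Z$ cut the real line into intervals of lengths $\Delta$ and $1-\Delta$. Map each of them linearly onto $[0,1]$. In these coordinates $p_\pm$ do not depend on $\mu$. The Jacobians, and all the distances $|y|\pm\mu$, $\mu\pm x$ and $|y-x|$ in $b_y(x)$, have the form $\alpha\Delta+\beta(1-\Delta)$ with $\alpha,\beta\geq0$.

A small complex change of $\Delta$ multiplies each such factor by a number uniformly close to one. Hence $P$ is an analytic family of bounded operators on $L^1$. Its eigenvalue $1$ is simple and isolated by (\ref{doeblin}), so the normalized eigenvector is analytic in $\mu$ \cite{Kato}. Consequently $\partial_\mu^{\,l}w=O(|\im z|^{-l-1})$, and (\ref{maxp}) shows that $A$, $B$ and $r$ are smooth in $\mu$.

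\subsection{Passing through a critical point}\label{app:match}

On either side of $t_c$, equation (\ref{wave}) holds with bounded $\dot\mu$. The one-sided derivatives $\partial_t\rho$ therefore exist at $t_c$ as distributions. Moreover $\ddot w=O(|\im z|^{-3})$ and $w=O(|\im z|^{-1})$, so $\dot w=O(|\im z|^{-3})$.

For $z$ away from the origin, (\ref{basis}) gives
\begin{equation}\label{expand}
 V_\kappa=\frac{(2z)^\kappa+\eta|\delta|^{2\kappa}(2z)^{-\kappa}}z+O(\delta^2),\qquad V_{2-\kappa}=\frac{(2z)^{2-\kappa}}z+O(\delta^2).
\end{equation}
By (\ref{tdelta}), $\delta^2=o(t-t_c)$, and $\eta|\delta|^{2\kappa}$ has equal left and right $t$-derivatives at $t_c$. Both functions (\ref{expand}) are thus differentiable in $t$ at $t_c$. It then follows from (\ref{AB}) and (\ref{maxp}) that $A$, $B$ and $r$ differ from their critical values by $O(t-t_c)$, uniformly on smaller discs.

The jump of $\partial_t\rho$ is
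\begin{equation}
 J=\lim_{\varepsilon\to0^+}\frac{\rho_{t_c+\varepsilon}+\rho_{t_c-\varepsilon}-2\rho_{t_c}}{\varepsilon}\,.
\end{equation}
It is even, is supported on $I$, has zero integral, and obeys $K*J=0$ inside $I$. Take the same limit in $V=AV_\kappa+BV_{2-\kappa}$. The variation of $V_\kappa$ and $V_{2-\kappa}$ drops out, because they are differentiable. The difference quotients of $A$ and $B$ are bounded, and converge along a subsequence to analytic functions.

Near the endpoints, $J$ therefore has the form (\ref{edge}) with $\delta=0$, which is integrable. Inside $I$ the distribution $DJ$ is analytic, because its Hilbert transform vanishes there. Equation (\ref{bulk}) then shows that $J$ is integrable everywhere, and (a) gives $J=0$.

\section{Logarithmic potentials on an interval}\label{app:int}

The following formulas are standard \cite{ST}. For real $|y|>\mu$, the function $b_y$ in (\ref{sweep}) integrates to one over $I$, and
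\begin{equation}\label{bal}
 \int_Idx'\,b_y(x')\ln|x-x'|=\ln|x-y|-\arccosh\frac{|y|}\mu+\mathcal G(x,y).
\end{equation}
Here $\mathcal G$ is the Green function of the plane cut along $I$. It vanishes for $x\in I$ and is positive elsewhere. For the Chebyshev polynomials $T_l$ with $l\geq1$,
\begin{equation}\label{cheb}
 \int_Idx'\,\frac{T_l(x'/\mu)}{\pi\sqrt{\mu^2-x'^2}}\,\ln|x-x'|=-\frac{T_l(x/\mu)}l\,,\qquad x\in I .
\end{equation}

Suppose $K*\rho$ is constant on $I$. By (\ref{bal}), so is the potential of $r-\int dy\,h(y)b_y$, an integrable function on $I$ with zero total charge. By (\ref{cheb}) this function is orthogonal to all polynomials, so it vanishes. This gives (\ref{sweep}).

Conversely, (\ref{sweep}) and (\ref{bal}) give, for all real $x$,
\begin{equation}\label{outside}
 K*\rho\,(x)=t-\int dy\,h(y)\,\mathcal G(x,y),
\end{equation}
with $t$ as in (\ref{tofmu}).

\end{document}
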